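\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\begin{document}
\title{General Form of Nonnegative Hybrid Dynamics and the Necessity of Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The general form of a linear, memoryless evolution of a finite quantum system coupled to a classical one is derived from the nonnegativity of states and from smoothness conditions. Neither complete positivity nor continuity at the initial instant is assumed. Every such evolution is an instantaneous collapse, possibly trivial, followed by drift, diffusion and jumps of an explicitly given form. The decoherence-diffusion trade-off of completely positive dynamics is shown to fail in general and is replaced by a necessary and sufficient condition. A classical variable that moves without noise is found to force a repeatable measurement of its velocity operator.
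\end{abstract}
\maketitle

A theory in which a quantum mechanical (QM) system acts back on a classical mechanical (CM) one must keep probabilities nonnegative. The simplest candidate, the equation of Aleksandrov and Gerasimenko \cite{AG}, does not \cite{BT}. Prvanovi\'c and Mari\'c \cite{PM} applied its operator form to an ideal measurement and found two solutions. One continues the initial state but is not nonnegative. The other starts with an instantaneous collapse, and they retained it on physical grounds. Most other work adds noise instead \cite{BJ,Diosi}. Oppenheim {\sl et al.} classified the resulting equations by a Kramers-Moyal expansion \cite{two} and derived a trade-off between decoherence and diffusion \cite{trade}. Rigorous representation theorems are known for translation invariant \cite{Holevo} and quasi-free \cite{BW} evolutions, and a wide class of evolutions is constructed in \cite{Bar}. These results assume complete positivity, as well as continuity at the initial instant, so the collapse of \cite{PM} lies outside them. In \cite{Kappen} complete positivity is deduced from an underlying diffusion of wave functions, and in \cite{Budini} nonnegativity is required only after a transient or for special states. We shall drop both assumptions and find the general equation of motion. From it we shall obtain the exact trade-off that nonnegativity imposes, and then a collapse theorem for arbitrary interactions, of which the result of \cite{PM} is a special case.

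Let the QM system have the Hilbert space $\mathbb{C}^d$, and let $z\in\mathbb{R}^m$ collect the classical variables. In the operator formulation an observable is $\int F(z)\otimes|z\rangle\langle z|\,dz$ with Hermitian matrices $F(z)$, and we identify it with the function $F$. A state is a measure with values in nonnegative matrices and with total trace one. We evolve observables:
\begin{equation}
T_tF(z)=\int\Lambda_t(z,dy)\,F(z+y),\qquad t>0 .
\end{equation}
Our assumptions are the following. {\bf 1.)} The measure $\Lambda_t(z,\cdot)$ takes values in the linear maps that preserve nonnegativity of matrices, $T_tI=I$, and $T_{t+s}=T_tT_s$. {\bf 2.)} For bounded continuous $F$ one has $T_tF(z)\to P_zF(z)$ as $t\downarrow0$, where the linear map $P_z$ depends smoothly on $z$, and the composition law extends to this limit: $PT_t=T_tP=T_t$. {\bf 3.)} For smooth compactly supported $F=PF$, the quotient $(T_tF-F)/t$ is bounded and converges at each $z$ to a limit $\cL F(z)$. Nothing jumps to infinity, that is, $\limsup_{t\downarrow0}t^{-1}\|\Lambda_t(z,\{|y|>R\})I\|\to0$ as $R\to\infty$.

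The map $P_z$ preserves nonnegativity, fixes $I$ and is idempotent. We call it the collapse, and we say that $F$ survives if $F=PF$. The works cited above, apart from \cite{PM}, have $P=\id$. By {\bf 3.)} and a cutoff, $\cL F(z)$ exists for all bounded smooth surviving $F$. The equation of motion is $d\langle F\rangle/dt=\langle\cL F\rangle$, and our task is to find $\cL$.

Fix $z$. Let $E$ be the real space of Hermitian matrices fixed by $P_z$, and let $C$ be the cone of its nonnegative elements. This cone is closed, contains no line, and has $I$ in its interior. To compare different points we use Kato's transport \cite{Kato}. Put $P(s)=P_{z+sy}$, solve $\dot U=[\dot P,P]U$ with $U(0)=\id$, and set $U_y=U(1)$, which is smooth in $y$. For $X\in E$ the matrix $X(s)=U(s)X$ is fixed by $P(s)$ and obeys $\dot X=\dot PX$. Hence $P(s+h)X(s)=X(s+h)+O(h^2)$. Since each $P(s)$ is a contraction,
\[
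U_yX=\lim_{j\to\infty}P(1)\cdots P(2/j)P(1/j)X .
\]
So $U_y$ preserves nonnegativity on $E$ and fixes $I$. The same holds for its inverse, which is the transport along the reversed segment. Bounded smooth surviving observables therefore correspond one to one to bounded smooth functions $f(y)=U_y^{-1}F(z+y)$ with values in $E$, and $F\ge0$ means that $f$ takes values in $C$. We write $\ell f=\cL F(z)$, which lies in $E$ by {\bf 2.)}.

Let $C^*$ be the cone of linear functionals nonnegative on $C$. Call $(\omega,X)\in C^*\times C$ a null pair if $\omega(X)=0$. A probability that starts from zero cannot decrease, so
\begin{equation}
\omega(\ell f)\ge0\quad\text{if $f$ takes values in $C$ and $(\omega,f(0))$ is a null pair.}
\label{min}
\end{equation}
A linear map of $E$ is called positive if it preserves $C$. A map $G$ is called cross-positive if $\omega(GX)\ge0$ for all null pairs. By the theorem of Schneider and Vidyasagar \cite{SV}, $G$ is cross-positive if and only if $e^{tG}$ is positive for all $t\ge0$ (for quantum states see also \cite{Kos}). Let $\cA$ be the space of maps $A$ with $\omega(AX)=0$ for all null pairs. Then $\id\in\cA$, and $e^{sA}$ maps $C$ onto itself for all $A\in\cA$ and real $s$. Let $\cZ$ be the space of maps for which every extreme ray of $C$ consists of eigenvectors. We fix a Euclidean norm on maps and denote by $\Phi^{\cA}$ and $\Phi^{\cZ}$ the orthogonal projections of $\Phi$ on these two spaces. Three facts about them are needed.

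{\bf a.)} {\sl The space $\cZ$ is spanned by positive maps $\pi_k$ with $\pi_k\pi_l=\delta_{kl}\pi_k$ and $\sum_k\pi_k=\id$. For $A\in\cA$ one has $\pi_kA=A\pi_k\in\cA$.} Indeed, the extreme rays generate $C$ and span $E$. So $\cZ$ is a unital algebra of simultaneously diagonal maps and is spanned by its minimal idempotents $\pi_k$. Each of these sends an extreme vector to itself or to zero, and hence is positive. If $(\omega,X)$ is a null pair, the nonnegative numbers $\omega(\pi_kX)$ add up to zero. Thus $(\omega,\pi_kX)$ is a null pair and $A\pi_k\in\cA$. For $k\ne l$ the pair $(\omega\circ\pi_k,\pi_lX)$ is null for all $\omega\in C^*$ and $X\in C$, so $\pi_kA\pi_l=0$. We refer to the values of $k$ as sectors.

{\bf b.)} {\sl If $A$ and $A^2$ belong to $\cA$, then $A\in\cZ$.} To see this, take an extreme vector $X$ and write
\[
e^{A^2/2}X=(2\pi)^{-1/2}\int e^{-s^2/2}\,e^{sA}X\,ds .
\]
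The left side is extreme, because $e^{A^2/2}$ maps $C$ onto itself. The integrand is continuous and lies in $C$. Therefore all the vectors $e^{sA}X$ lie on one ray, and $AX$ is a multiple of $X$.

{\bf c.)} {\sl For positive $\Phi$ of unit norm, with $\delta=\|\Phi-\Phi^{\cA}\|$,}
\begin{equation}
\|\Phi-\Phi^{\cZ}\|\le c\sqrt{\delta}.
\label{root}
\end{equation}
Here and below $c$ denotes constants that do not depend on $\Phi$. Take a null pair and $A\in\cA$, with $\omega$, $X$ and $A$ of unit norm. The function $h(s)=\omega(\Phi e^{sA}X)$ is nonnegative, $h(0)\le c\delta$, and $|h''|\le c$ for $|s|\le1$. Hence $|h'(0)|\le c(\delta/s+s)$ for $0<s\le1$. Since $\delta\le1$, this gives $|\omega(\Phi^{\cA}AX)|\le c\sqrt\delta$. The supremum of $|\omega(BAX)|$ over such $\omega,X,A$ is a seminorm of $B\in\cA$. Where it vanishes, $B^2\in\cA$, so $B\in\cZ$ by {\bf b.)}. In finite dimension a seminorm bounds a multiple of the distance to its kernel, and (\ref{root}) follows.

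We can now state the main result. {\sl For every evolution satisfying {\bf 1.)}--{\bf 3.)}, at every point $z$,}
\begin{equation}
\cL F(z)=\sum_k\pi_k\,b_k\!\cdot\!\partial f(0)
+\frac12\sum_r\frac{d^2}{ds^2}\Big[\pi_{k(r)}e^{sA_r}f(s\sigma_r)\Big]_{s=0}
+Gf(0)+Jf,
\label{main}
\end{equation}
{\sl with the jump term}
\begin{equation}
Jf=\int n(dy)\Big\{\Phi_yf(y)-1_{|y|\le1}\big[\Phi_y^{\cA}f(0)+\Phi_y^{\cZ}\,y\!\cdot\!\partial f(0)\big]\Big\}.
\label{jump}
\end{equation}
{\sl The sums are finite, $b_k,\sigma_r\in\mathbb{R}^m$, $A_r\in\cA$, and $G$ is cross-positive. The maps $\Phi_y$ are positive and of unit norm, and $n$ is a measure on $\mathbb{R}^m\setminus\{0\}$ with}
\begin{equation}
\int\big[\min(1,|y|^2)+\|\Phi_y-\Phi_y^{\cA}\|\big]\,n(dy)<\infty .
\label{int}
\end{equation}
{\sl Conversely, every expression of this form obeys (\ref{min}). Any such data with $\cL I=0$, if they and $P$ are taken independent of $z$, come from an evolution satisfying {\bf 1.)}--{\bf 3.)}.} Thus no further restriction holds at a single point. For $d=1$ the representation is Courr\`ege's \cite{Cou}, and we follow his order of argument by first removing the jumps.

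For $\omega\in C^*$ and $X\in C$, the functional $h\mapsto\omega(\ell(hX))$ is positive, by (\ref{min}), on test functions supported away from $y=0$. It is therefore a Radon measure there. Together these measures form one measure with values in positive maps, whose polar decomposition we write as $\Phi_y\,n(dy)$. By the last part of {\bf 3.)}, $n$ is finite away from the origin and $\ell f=\int\Phi_yf(y)\,n(dy)$ for every bounded smooth $f$ vanishing near $0$. Now take $f$ and $\omega$ as in (\ref{min}), and a smooth cutoff $0\le\chi\le1$ equal to one near $0$. We apply (\ref{min}) to $\chi f$ and the integral formula to $(1-\chi)f$. Shrinking the support of $\chi$, we obtain from Fatou's lemma
\begin{equation}
\omega(\ell f)\ge\int\omega(\Phi_yf(y))\,n(dy).
\label{star}
\end{equation}
The choice $f=|y|^2(1+|y|^2)^{-1}I$, $\omega=\Tr$ gives the first half of (\ref{int}), since $\Tr\,\Phi I$ has a strictly positive minimum over positive maps of unit norm. For the second half, choose finitely many null pairs $(\omega_i,X_i)$ whose linear conditions already define $\cA$. Then $\|\Phi-\Phi^{\cA}\|\le c\sum_i\omega_i(\Phi X_i)$ for positive $\Phi$. Each term is integrable by (\ref{star}) with the constant function $f=X_i$.

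For $|y|\le1$ the integrand of (\ref{jump}) equals
\[
\Phi_y\big[f(y)-f(0)-y\!\cdot\!\partial f(0)\big]+(\Phi_y-\Phi_y^{\cA})f(0)+(\Phi_y-\Phi_y^{\cZ})\,y\!\cdot\!\partial f(0).
\]
By (\ref{root}) this is of order $|y|^2+\delta+|y|\sqrt\delta$, so $Jf$ converges. For $f$ and $\omega$ as in (\ref{min}), each function $\omega(\pi_kf(y))$ is nonnegative and vanishes at $0$, whence
\begin{equation}
\omega(\pi_k\partial_af(0))=0 .
\label{grad}
\end{equation}
It follows that $\omega(Jf)$ is exactly the right side of (\ref{star}). Thus $\ell_0=\ell-J$ again obeys (\ref{min}).

The value $\ell_0f$ depends only on $f$ near $0$, so we may use test functions that are unbounded, or that lie in $C$ only near $0$. If $f=o(|y|^2)$, then $\epsilon|y|^2I\pm f$ lies in $C$ near $0$ for every $\epsilon>0$, and (\ref{min}) gives $\ell_0f=0$. Therefore, with summation over repeated $a$ and $b$,
\[
\ell_0f=\tfrac12D^{ab}\partial_a\partial_bf(0)+B^a\partial_af(0)+Mf(0),
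\]
where $D^{ab}=D^{ba}$, $B^a$ and $M$ are linear maps of $E$. We determine them with test functions that slide along the boundary of $C$. Related arguments are known for parabolic systems: an eigenvector condition on the leading coefficient appears in \cite{CCS}, and moving null vectors are used in \cite{And}. For $\xi\in\mathbb{R}^m$ put $D(\xi)=\xi_a\xi_bD^{ab}$ and $B(\xi)=\xi_aB^a$. Let $(\omega,X)$ be a null pair, $A\in\cA$, and $s$ any real number.

The function $f=e^{s(\xi\cdot y)^2A}X$ gives $s\,\omega(D(\xi)AX)+\omega(MX)\ge0$ for all $s$, so $D(\xi)A\in\cA$. Taking $A=\id$ and then $A=D(\xi)$, we get $D(\xi)\in\cZ$ from {\bf b.)}. Hence $D^{ab}=\sum_kD_k^{ab}\pi_k$ with real symmetric matrices $D_k$. These are nonnegative, as $f=(\xi\cdot y)^2\pi_kI$ shows. The function $f=e^{s(\xi\cdot y)A}X$ gives
\begin{equation}
\tfrac12s^2\,\omega(D(\xi)A^2X)+s\,\omega(B(\xi)AX)+\omega(MX)\ge0 .
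\label{quad}
\end{equation}
For $A=\id$ the first term vanishes, so $B(\xi)\in\cA$. If $D_k\xi=0$, take $A=\pi_kB(\xi)$. The first term vanishes again, and the second shows that $A^2\in\cA$. By {\bf b.)}, $\pi_kB(\xi)$ is then a multiple of $\pi_k$.

For each $k$, write $D_k=\sum\sigma_r\sigma_r^{T}$ with nonzero, mutually orthogonal vectors $\sigma_r$. Put $k(r)=k$ and $A_r=\pi_kB(\sigma_r)/|\sigma_r|^2$. By what was just shown, there is a vector $b_k\in\ker D_k$ such that
\[
\pi_kB^a=b_k^a\pi_k+\sum_{k(r)=k}\sigma_r^aA_r .
\]
This gives (\ref{main}) with $G=M-\frac12\sum_rA_r^2$. To see that $G$ is cross-positive, take
\begin{equation}
f(y)=\exp\Big(-\sum_r\frac{\sigma_r\cdot y}{|\sigma_r|^2}\,A_r\Big)X .
\end{equation}
It lies in $C$. By {\bf a.)} and orthogonality, both $\pi_{k(r)}e^{sA_r}f(s\sigma_r)$ and $\pi_kf(sb_k)$ are independent of $s$. So $\ell_0f=GX$, and (\ref{min}) gives $\omega(GX)\ge0$. This proves the direct statement.

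For the converse, take $f$ and $\omega$ as in (\ref{min}) and apply $\omega$ to (\ref{main}). The first sum vanishes by (\ref{grad}). The second consists of second derivatives of nonnegative functions at their zeros. The last two terms are nonnegative, so (\ref{min}) holds. If $\cL I=0$, this keeps nonnegative every smooth solution of $\partial_tF=\cL F$ that starts nonnegative and vanishes at infinity uniformly on bounded time intervals, even for data depending on $z$. Otherwise $F_t+\epsilon(1+t)I$ would acquire a null vector at some first instant. The time derivative of its expectation in that vector would be at most zero there, whereas (\ref{min}) makes it at least $\epsilon$.

For constant data, define $\Psi(\xi)X=\ell(e^{i\xi\cdot y}X)$. This matrix is continuous in $\xi$ and is $O(1+|\xi|^2)$. Consider the Fourier transforms of finite measures with values in positive maps. Their class is closed under products and, by L\'evy's continuity theorem, under pointwise limits that are continuous in $\xi$. Omit for a moment the jumps with $|y|<\epsilon$. The exponential of each separate term of $t\Psi$ then belongs to the class. A drift gives translations, a second derivative gives a Gaussian average of the maps $e^{s\pi_{k(r)}(A_r+i\xi\cdot\sigma_r)}$, and $e^{tG}$ is positive. The jumps give a series of convolution powers, and the terms subtracted in (\ref{jump}) are an element of $\cA$ and a drift. By the Lie product formula, followed by $\epsilon\to0$, $e^{t\Psi(\xi)}$ belongs to the class. Its measure, composed with $P$, is the required $\Lambda_t$. Conditions {\bf 1.)} and {\bf 2.)} are immediate, and the derivative in {\bf 3.)} follows by Fourier inversion. The truncation inequality for characteristic functions bounds the rate of jumps longer than $R$ by $c\sup_{|\xi|\le1/R}\|\Psi(\xi)I\|$, which tends to zero. The proof is complete.

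Let us first apply the result to motion without collapse and without jumps. Now $C$ is the cone of all nonnegative matrices. The pure states form a connected set, so there is only one sector. The linear maps of $C$ onto itself are $X\mapsto S^\dagger XS$ and $X\mapsto S^\dagger X^TS$ with invertible $S$ \cite{Sch}, so $\cA$ consists of the maps $X\mapsto K^\dagger X+XK$. Equation (\ref{main}) becomes
\begin{equation}
\cL F=\tfrac12D^{ab}\partial_a\partial_bF+K^{a\dagger}\partial_aF+(\partial_aF)K^a+MF ,
\label{cont}
\end{equation}
with a real symmetric matrix $D$ and $MI=0$. {\sl For $d\ge2$, an equation of this form obeys (\ref{min}) if and only if, for all orthonormal $\psi$ and $\phi$,}
\begin{equation}
\begin{pmatrix}w&\beta^\dagger\\ \beta&D\end{pmatrix}\ge0,\qquad
w=\langle\psi|M(|\phi\rangle\langle\phi|)|\psi\rangle,\qquad
\beta^a=\langle\phi|K^a|\psi\rangle .
\label{trade}
\end{equation}
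Here $w$ is the rate of the transition $\psi\to\phi$. To prove this, write $A_rX=K_r^\dagger X+XK_r$ and $\beta_r=\langle\phi|K_r|\psi\rangle$. Then $D=\sum_r\sigma_r\sigma_r^T$, $\beta=\sum_r\beta_r\sigma_r$, and
\[
w-\sum_r|\beta_r|^2=\langle\psi|G(|\phi\rangle\langle\phi|)|\psi\rangle\ge0,
\]
which gives (\ref{trade}). Conversely, if (\ref{trade}) holds and $D\xi=0$, then $\xi\cdot\beta=0$ for all pairs. Every vector is then an eigenvector of $\xi_aK^a$, which must be a multiple of $I$. So (\ref{cont}) can be written as (\ref{main}) with orthogonal $\sigma_r$, and the last displayed difference is the Schur complement of $D$ in (\ref{trade}). Every null pair decomposes into orthogonal pure pairs, so $G$ is cross-positive.

If $M$ has the coefficients $c_{\mu\nu}$ with respect to traceless Lindblad operators $L_\mu$, then $w=\sum c_{\mu\nu}\overline{\Tr(L_\mu Y)}\,\Tr(L_\nu Y)$ and $\beta^a=\Tr(K^aY)$, with $Y=|\psi\rangle\langle\phi|$. The trade-off of \cite{two} is (\ref{trade}) for all traceless $Y$. Nonnegativity requires it only for those of rank one, and no constant factor makes up the difference. Take a qubit with Pauli matrices $\tau_j$, one classical coordinate, $\gamma>0$, $v\ne0$, and
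\begin{equation}
\cL F=\frac D2F''+\frac v2(\tau_3F'+F'\tau_3)+\gamma\sum_{j=1,2}(\tau_jF\tau_j-F).
\label{ex}
\end{equation}
With $u_j=\Tr(\tau_jY)$ we have $w=\gamma(|u_1|^2+|u_2|^2)$ and $\beta=vu_3/2$. For rank one, $Y^2=0$, so $u_1^2+u_2^2+u_3^2=0$. Hence $|u_3|^2\le|u_1|^2+|u_2|^2$, with equality when $\psi$ and $\phi$ are the eigenvectors of $\tau_1$. Thus (\ref{ex}) generates a nonnegative evolution exactly when $4\gamma D\ge v^2$. But $Y=\tau_3$ gives $w=0$ and $\beta=v$, so the condition of \cite{two} fails for every $D$, although the qubit by itself obeys an ordinary Lindblad equation. At the threshold, $G$ is, up to a multiple of $\id$, the known positive generator with rates $\gamma,\gamma,-\gamma$ \cite{BFP}.

One observable consequence of the trade-off is nevertheless unchanged. For a Hamiltonian $H(z)$, the back-reaction of \cite{AG,PM} is $K^a=V^a/2$, where $V^a=\{z^a,H\}$. Sum the Schur complement of (\ref{trade}) over a basis of vectors $\phi$ orthogonal to $\psi$. For the QM state $\rho$, initially $|\psi\rangle\langle\psi|$, this gives at $t=0$
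\begin{equation}
-\frac{d}{dt}\Tr\rho^2\ge\frac12(D^{-1})_{ab}\big(\langle V^aV^b\rangle-\langle V^a\rangle\langle V^b\rangle\big),
\label{pur}
\end{equation}
with $D^{-1}$ the generalized inverse. Equality holds for Di\'osi's completely positive choice \cite{Diosi}, $MF=\frac i\hbar[H,F]-\frac18(D^{-1})_{ab}[V^a,[V^b,F]]$. The least loss of purity is therefore the same with or without complete positivity. For $D=0$, which is the equation of \cite{AG,PM}, condition (\ref{trade}) holds only if all $V^a$ are multiples of $I$.

We turn to measurement and allow any collapse. Let $g$ be a bounded smooth classical variable. Its velocity operator and its noise operator at $z$ are
\[
V_g=\cL(gI)(z),\qquad N_g=\cL\big((g-g(z))^2I\big)(z).
\]
Their expectations are the initial rates of change of the mean and of the variance of $g$. Put $P_k=\pi_kP_z$ and $e_k=\pi_kI$. By {\bf a.)}, the maps $P_k$ preserve nonnegativity, add up to $P_z$, and obey $P_kP_l=\delta_{kl}P_k$. So the collapse is a repeatable measurement, in which outcome $k$ has probability $\Tr\rho e_k$. {\sl If $N_g=0$, this is a measurement of the velocity of $g$:}
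\begin{equation}
V_g=\sum_k\lambda_ke_k,\qquad\lambda_k\in\mathbb{R}.
\label{vel}
\end{equation}
{\sl If, in addition, the collapse leaves some invertible density matrix unchanged, then the $e_k$ are mutually orthogonal projections and}
\begin{equation}
P_zX=\sum_ke_k\,P_z(e_kXe_k)\,e_k .
\label{lud}
\end{equation}
In that case all coherence between eigenspaces of $V_g$ disappears at once, and the eigenspaces receive their Born weights.

To prove this we may take $g(z)=0$. Equation (\ref{main}) gives
\[
N_g=\sum_r(\sigma_r\!\cdot\!\partial g)^2e_{k(r)}+\int g(z+y)^2\,\Phi_yI\;n(dy).
\]
If this vanishes, then $\sigma_r\cdot\partial g=0$ for all $r$, and $g(z+y)=0$ for $n$-almost all $y$. In (\ref{main}) with $F=gI$, the terms containing $A_r$, $G$, $\Phi_y$ and $\Phi_y^{\cA}$ then drop out. What remains is an element of $\cZ$ applied to $I$, which is (\ref{vel}).

For (\ref{lud}) we begin with an argument from \cite{ES}. If $X\in E$, Kadison's inequality \cite{Kad} gives $P_z(X^2)-X^2\ge0$. This matrix has zero mean in the invariant invertible state, so it vanishes. Thus $E$ is closed under squaring and contains the spectral projections of its elements. Let $Q\in E$ be the support projection of $e_k$, so that $e_k\le Q\le c\,e_k$. Then $\pi_lQ=0$ for $l\ne k$, and $Q=\pi_kQ\le\pi_kI=e_k$. Hence the $e_k$ are projections, and they are orthogonal because they add up to $I$. From $P_kI=e_k$ it follows that $P_kX=e_k(P_kX)e_k$. From $P_k(I-e_k)=0$ and the Schwarz inequality for the positive functionals $\langle\psi|P_k(\cdot)|\psi\rangle$, it follows that $P_kX=P_k(e_kXe_k)$. In particular $P_z(e_kXe_k)=P_kX$, and summing over $k$ gives (\ref{lud}).

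Call an evolution a noiseless realization of $H$ if $N_g=0$ and $V_g=\{g,H\}$ for all $g$ and $z$. The second condition says that Hamilton's equations hold in the mean. The ideal measurement of \cite{PM} has $H=H_{qm}+H_{cm}(z)+V_{qm}V_{cm}(z)$, and the eigenstates $\psi_i$ of $V_{qm}$ are left unchanged. Their uniform mixture is then an invariant invertible state. Suppose that the eigenvalues $v_i$ are distinct, that $V_{cm}$ has no critical points, and that the flows of $H_{cm}+v_iV_{cm}$ are complete. In a noiseless realization, (\ref{vel}) and (\ref{lud}) force $e_i=|\psi_i\rangle\langle\psi_i|$, and $E$ consists of the diagonal matrices. The vanishing of all $N_g$ removes the $\sigma_r$ and $n$. The terms without derivatives vanish because $\cL e_i=0$. Finally, $V_g=\{g,H\}$ identifies $b_i$ as the Hamiltonian vector field of $H_{cm}+v_iV_{cm}$. Each sector thus obeys its own Liouville equation, and the state prepared as $\sum_ic_i|\psi_i\rangle$ at the point $z_0$ is, for every $t>0$,
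\begin{equation}
\sum_i|c_i|^2\,|\psi_i\rangle\langle\psi_i|\otimes|z_i(t)\rangle\langle z_i(t)| ,
\label{nine}
\end{equation}
where $z_i(t)$ is the trajectory of $b_i$ starting at $z_0$. This is the state selected in \cite{PM}. Here it is the only possibility.

The same reasoning applies to an arbitrary smooth Hamiltonian. {\sl A noiseless realization whose collapse leaves an invertible state unchanged at each point can exist only if}
\begin{equation}
[\partial_aH(z),\partial_bH(z)]=0\quad\text{for all $a$, $b$ and $z$.}
\label{comm}
\end{equation}
{\sl It does exist if (\ref{comm}) holds in the regular form $\{z^a,H\}=\sum_kb_k^a(z)e_k(z)$, with smooth orthogonal projections $e_k$ adding up to $I$ and smooth complete vector fields $b_k$.} Necessity follows from (\ref{vel}), with $g=z^a$ near the point considered. For existence, let $z_k(t)$ be the trajectory of $b_k$ starting at $z$, and put
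\begin{equation}
T_tF(z)=\sum_kW_k^\dagger F(z_k(t))W_k,\qquad
\dot W_k=\Big([\dot e_k,e_k]-\frac i\hbar e_kHe_k\Big)W_k .
\label{zeno}
\end{equation}
Here $W_k(0)=e_k(z)$, and the coefficients are evaluated at $z_k(t)$. The generator of $W_k$ is anti-Hermitian, and its commutator with $e_k$ is $\dot e_k$. So $W_k$ maps the range of $e_k(z)$ isometrically onto that of $e_k(z_k(t))$, as in the dragging of a state by repeated measurements \cite{AV}. These maps compose along trajectories, and consecutive maps with different $k$ have zero product. This gives {\bf 1.)} and {\bf 2.)} with $P_zX=\sum_ke_kXe_k$, while {\bf 3.)} follows from smoothness. Lastly, $T_t(gI)(z)=\sum_kg(z_k(t))e_k(z)$, so $N_g=0$ and $V_g=\{g,H\}$.

For a particle on a line with a matrix potential, (\ref{comm}) always holds, and the collapse selects the eigenspaces of the force, which need not be those of the energy. For a qubit and a particle in a plane with the potential $q_1\tau_1+q_2\tau_2$, there is no noiseless realization at all. No invariant state has to be assumed in this case. By repeatability, each $e_k$ has an eigenvector with eigenvalue one that the others annihilate. A qubit therefore has at most two sectors, and $e_1$ commutes with $I-e_1$.

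The evolution (\ref{zeno}) is completely positive and has back-reaction, yet the CM system neither diffuses nor jumps. It belongs to neither class of \cite{two}, whose short-time expansion starts from the identity map. It also avoids the result of \cite{Cam}, which excludes back-reaction when a sharp classical state stays sharp for every QM state, since here a superposition produces several trajectories. The collapse makes it irreversible, in agreement with \cite{GGS}.

We have obtained the general equation of motion (\ref{main}) for memoryless hybrid systems with nonnegative states. It contains the noisy equations and the instantaneous collapse as cases of one formula, and it requires no moments of the jumps. Without collapse and jumps it gives the exact trade-off (\ref{trade}). Without noise it gives the reduction (\ref{lud}) and the restriction (\ref{comm}) on the interaction. The treatment is limited to finite $d$ and to a collapse that varies smoothly with $z$. For general data depending on $z$, the existence of solutions remains a separate analytic question, as it does for $d=1$. Evolutions such as (\ref{ex}), which are not completely positive, cannot be applied unchanged to one part of an arbitrary entangled pair. Our conclusions on the loss of purity and on collapse hold whether or not one excludes them for that reason.

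\end{document}
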